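\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hor}{\mathrm{h}}
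\newcommand{\ub}{\bar u}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Low Froude number limit for viscous surface waves]
{Low Froude number limit for global large solutions to the free surface Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous incompressible fluid of infinite depth whose free surface is subject to gravity and surface tension. In two dimensions, an initial velocity of any size and initial waves of any energy generate a unique global strong solution once the Froude number is small enough. This solution converges, globally in time, to the Navier--Stokes flow under a rigid lid with perfect slip. In three dimensions the same holds as long as the rigid lid flow is regular, hence for all time when the data are irrotational or axisymmetric without swirl. The proof is a stability estimate around the large rigid lid flow, in which a Strichartz estimate makes the surface waves small.
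\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns a viscous incompressible fluid that occupies the region $\Omega(t)=\{(x,y)\in\R^{d-1}\times\R\,;\,y<h(t,x)\}$, $d=2,3$, and is acted on by gravity and surface tension:
\begin{equation}\label{eq:FS}
\begin{dcases}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p=0,\quad \div u=0, &\text{in }\Omega(t),\\
(pI-2\DD u)\mathbf n=\ep^{-2}\bigl(h-\cK(h)\bigr)\mathbf n, &\text{on }\partial\Omega(t),\\
\partial_th=u\cdot\mathbf n, &\text{on }\partial\Omega(t),\\
u(0)=u_0,\quad h(0)=h_0.
\end{dcases}
\end{equation}
The unknowns are the velocity $u$, the deviation $p$ from the hydrostatic pressure, and the elevation $h$. We have written
\[
\DD u=\tfrac12(\nabla u+\nabla u^{T}),\qquad \mathbf n=(-\nabla_xh,1),\qquad
\cK(h)=\div_x\frac{\nabla_xh}{\sqrt{1+|\nabla_xh|^2}}.
\]
The units are the capillary length $\ell$ and the viscous time $\ell^2/\nu$, which leaves the single parameter $\ep=\nu/\sqrt{g\ell^3}$. In these units the size of $u$ is the Reynolds number, and $\ep$ times this size is the Froude number.

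In a fixed planar domain, Navier--Stokes flows are globally regular at every Reynolds number. With a free surface, the global existence theorems known to us all require a small Reynolds number, even when $d=2$. Yet at small Froude number it is common practice to replace the surface by a flat rigid lid, whatever the Reynolds number. One then solves, in $\Omega=\R^{d-1}\times(-\infty,0)$ with boundary $\Gamma$,
\begin{equation}\label{eq:lid}
\begin{dcases}
\partial_tw+(w\cdot\nabla)w-\Delta w+\nabla \pi=0,\quad\div w=0, &\text{in }\Omega,\\
w_d=0,\quad \partial_yw_\hor=0, &\text{on }\Gamma,
\end{dcases}
\end{equation}
where $w=(w_\hor,w_d)$. Our purpose is to construct global solutions of \eqref{eq:FS} for large data when $\ep$ is small, and to justify the passage to \eqref{eq:lid} on the whole time axis.

We first move \eqref{eq:FS} to the fixed domain $\Omega$, by the transformation of Beale \cite{Be84}. Put $h=\ep\eta$, $|D|=(-\Delta_x)^{1/2}$, and
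\begin{gather*}
\Theta(t,x,y)=(x,\,y+\ep e^{y|D|}\eta),\qquad a=\nabla e^{y|D|}\eta,\qquad \Theta'=I+\ep\,e_d\otimes a,\\
J=\det\Theta'=1+\ep a_d,\qquad M=J^{-1}\Theta',\qquad G=JM^TM.
\end{gather*}
Define $v$ by $\ub:=u\circ\Theta=Mv$. Then $\div v=0$, and $\ub\cdot\mathbf n=v_d$ on $\Gamma$. Hence $\partial_t\Theta=\zeta e_d$, where $\zeta:=e^{y|D|}(v_d|_\Gamma)$, and
\begin{gather*}
(\partial_tu+(u\cdot\nabla)u)\circ\Theta=\partial_t\ub+J^{-1}\bigl((v-\zeta e_d)\cdot\nabla\bigr)\ub,\\
JM^T\partial_t\ub=\partial_t(Gv)-\ub_d\nabla\zeta .
\end{gather*}
Let $H^1_\sigma$ be the space of divergence free fields in $H^1(\Omega)$, with no boundary condition. Testing \eqref{eq:FS} with $(M\psi)\circ\Theta^{-1}$ gives, for all $\psi\in H^1_\sigma$,
\begin{equation}\label{eq:var}
\begin{dcases}
\partial_t\eta=\ep^{-1}v_d|_\Gamma,\\
\frac{d}{dt}\ip{Gv}{\psi}+\cB_\eta(v,\psi)+\frac1\ep\Bigl(\eta-\frac1\ep\cK(\ep\eta),\psi_d\Bigr)_\Gamma=\ip{f_c}{\psi},\\
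v(0)=v_0,\quad\eta(0)=\eta_0.
\end{dcases}
\end{equation}
Here $\ip{\cdot}{\cdot}$ and $(\cdot,\cdot)_\Gamma$ are the inner products of $L^2(\Omega)$ and $L^2(\Gamma)$, $(\nabla z)_{ij}=\partial_jz_i$, and
\begin{gather*}
f_c=\ub_d\nabla\zeta-M^T\bigl((v-\zeta e_d)\cdot\nabla\bigr)\ub,\qquad
\cB_\eta(v,\psi)=\ip{S}{\nabla(M\psi)},\\
S=J\bigl(\nabla\ub\,\Theta'^{-1}+\Theta'^{-T}\nabla\ub^{T}\bigr)\Theta'^{-T}.
\end{gather*}
If the initial surface is flat, $v_0$ is simply $u_0$.

We now describe earlier work, beginning with the Cauchy problem. For a layer of finite depth, local solutions are due to Beale \cite{Be81} and, with surface tension, to Allain \cite{Al}. Beale \cite{Be84} obtained global solutions near equilibrium with surface tension; see also Tani and Tanaka \cite{TT}. The case without surface tension was treated by Guo and Tice \cite{GT} and by Wang \cite{Wa}. For infinite depth, Saito and Shibata \cite{SS} proved global well-posedness of \eqref{eq:FS} near equilibrium in three dimensions. In the absence of gravity and capillarity, small data in critical Besov spaces are covered by \cite{DHMT,OS}. Each of these global results assumes that the velocity is small. Masmoudi and Rousset \cite{MR} reached large Reynolds numbers, but only locally in time. Far from equilibrium, and without surface tension, the boundary can intersect itself in finite time \cite{CCFGG,CS}.

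We turn to singular limits. For the Euler equations, the limits of large surface tension and of a rigid lid were studied by Disconzi and Ebin \cite{DE} and by M\'esognon-Gireau \cite{Me}. For compressible and rotating fluids, dispersion of the fast waves has been exploited since \cite{DG,Da,CDGG}. Fujii \cite{Fu} used it to construct global compressible flows for large critical data at small Mach number. Fujii and Li \cite{FL} treated the planar Navier--Stokes--Korteweg system by a short argument: they subtract the large incompressible flow and a linear wave forced by it, show that the wave is small by a Strichartz estimate, and control the rest by Gronwall's lemma. At a wall, fast waves create boundary layers; see \cite{MRS} for the low Mach number limit in this situation.

We carry the scheme of \cite{FL} over to the free boundary problem \eqref{eq:FS}. Let $\PP$ be the Helmholtz projection onto divergence free fields tangent to $\Gamma$, and let $\QQ v=v-\PP v$ for divergence free $v$. The space $X_T$ is defined in Section \ref{sec:pre}. Its norm controls $\eta$ in $L^\infty_tH^4$, and three horizontal derivatives of $v$ in the energy space.

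\begin{thm}\label{thm}
Let $d\in\{2,3\}$, let $v_0\in H^3(\Omega)$ be divergence free, and let $\eta_0\in H^4(\R^{d-1})$. Let $0<T\le\infty$, and suppose that \eqref{eq:lid} has a solution with
\begin{equation}\label{eq:H}
w(0)=\PP v_0,\qquad w\in C_b([0,T);H^1(\Omega)),\qquad\nabla w\in L^2(0,T;H^1(\Omega)).
\end{equation}
This holds with $T=\infty$ in each of the following cases:
\begin{itemize}
\item[(a)] $d=2$, with no further condition;
\item[(b)] $d=3$ and $\PP v_0$ is small in $H^1$, while $\QQ v_0$ and $\eta_0$ are arbitrary;
\item[(c)] $d=3$ and $v_0$ is axisymmetric without swirl about a vertical axis.
\end{itemize}
Then there is $\ep_0=\ep_0(v_0,\eta_0,T)>0$ such that, for $0<\ep\le\ep_0$, problem \eqref{eq:var} has a unique solution $(v_\ep,\eta_\ep)\in X_T$, and its norm is bounded independently of $\ep$. It defines a strong solution $(u_\ep,p_\ep,h_\ep)$ of \eqref{eq:FS}: for every finite $T'\le T$,
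\begin{equation}\label{eq:strong}
\begin{gathered}
u_\ep\circ\Theta\in H^1(0,T';L^2(\Omega))\cap L^2(0,T';H^2(\Omega)),\\
\nabla(p_\ep\circ\Theta)\in L^2(0,T';L^2(\Omega)).
\end{gathered}
\end{equation}
Moreover, as $\ep\downarrow0$,
\begin{gather}
\n{\PP v_\ep-w}_{L^\infty(0,T;L^2_yH^3_x)}+\n{\nabla(\PP v_\ep-w)}_{L^2(0,T;L^2_yH^3_x)}\to0,\label{eq:conv1}\\
\n{u_\ep\circ\Theta-w}_{L^4(0,T;L^\infty(\Omega))}+\ep^{-1}\n{h_\ep}_{L^4(0,T;W^{1,\infty})}\to0.\label{eq:conv2}
\end{gather}
\end{thm}

\begin{rem}
To our knowledge, this is the first global existence theorem for \eqref{eq:FS} at arbitrarily large Reynolds number. The data are ill-prepared: the waves may carry any amount of energy, and no compatibility condition is imposed. The theorem does not cover a rigid bottom or zero surface tension. For general three-dimensional data it is conditional on \eqref{eq:H}.
\end{rem}

\begin{rem}
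Surface tension plays the part of the Korteweg term in \cite{FL}: it smooths the quantity that would otherwise only be transported. Three points have no counterpart there. First, the waves generate a thin layer of vorticity, so we differentiate only horizontally, in the spirit of \cite{MR,MRS}. Second, flattening produces a variable mass matrix $G$, whereas $\partial_tv$ has size $\ep^{-1}$. We take the projected momentum as the unknown, which removes both $\partial_tv$ and the pressure from the nonlinear terms. Third, at frequencies above $\ep^{-2}$ the surface smoothing has only order one, so transport is a perturbation only if $v$ is bounded. We obtain boundedness from a separate parabolic estimate, whose loss of $\ep^{-1}$ turns out to be harmless.
\end{rem}

Throughout, $0<\ep\le1$, and $A\lesssim B$ means $A\le CB$ with $C$ independent of $\ep$ and $T$. An unmarked norm $\n{\cdot}$ is that of $L^2(\Omega)$ or $L^2(\Gamma)$. The horizontal frequency is $k$, and $\Lambda=(1-\Delta_x)^{1/2}$. We write $\cB(v,\psi)=2\ip{\DD v}{\nabla\psi}$ for the form $\cB_\eta$ with $\eta=0$.

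Section \ref{sec:pre} contains the function spaces and product estimates, and Section \ref{sec:lin} the linear theory. Theorem \ref{thm} is proved in Section \ref{sec:pf}. Appendix \ref{sec:A} deals with the rigid lid flow, and Appendix \ref{sec:B} with the regularity \eqref{eq:strong}.

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces}
For a function $z$ on $\Omega$ we set
\[
\n{z}_{q,s}=\n{z}_{L^q_y(-\infty,0;H^s_x)},\qquad [z]=\n{z}_{2,3}^{1/2}\n{\nabla z}_{2,3}^{1/2}.
\]
If $z$ depends on time, $\n{z}_{r;q,s}$ is the $L^r(0,T)$ norm of $\n{z(t)}_{q,s}$. Let $\mu$ be the horizontal Fourier multiplier with symbol
\[
\mu(k)=|k|\,(1+\ep^2|k|)^{-1/2}.
\]
For $U=(v,\eta)$ we define
\begin{gather*}
\n{v}_{\cV^0}=\n{v}_{\infty;2,3}+\n{\nabla v}_{2;2,3},\qquad
\n{v}_{\cV}=\n{v}_{\cV^0}+\ep\n{v}_{\infty;\infty,2}+\ep\n{\nabla v}_{8;2,2},\\
\n{\eta}_{\cW}=\n{\eta}_{L^\infty(0,T;H^4)}+\n{\mu\eta}_{L^2(0,T;H^4)},\\
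\n{U}_{\cE}=\n{v}_{\cV^0}+\n{\eta}_{\cW},\qquad \n{U}_{X_T}=\n{v}_{\cV}+\n{\eta}_{\cW}.
\end{gather*}
The Banach space $X_T$ consists of the pairs with finite norm such that $\div v=0$, $v$ is continuous on $[0,T)$ with values in $L^2_yH^3_x\cap L^\infty_yH^2_x$, and $\eta$ is continuous with values in $H^4$. We put
\[
\alpha(t)=\n{\nabla_x\eta(t)}_{H^3},\qquad\beta(t)=\n{\nabla_x\eta(t)}_{H^{7/2}},
\]
and, for a time interval $I$,
\[
\n{U}_{Y(I)}=\bigl\|[v]\bigr\|_{L^4(I)}+\bigl\|\n{\nabla v}_{2,3}\bigr\|_{L^2(I)}+\n{\alpha}_{L^4(I)}+\n{\beta}_{L^2(I)}.
\]
All the time exponents in $Y$ are finite. Finally, $\chi_\lambda$, $\lambda\ge1$, is a horizontal multiplier with a smooth radial symbol taking values in $[0,1]$, equal to $1$ for $\lambda^{-1}\le|k|\le\lambda$ and compactly supported away from $k=0$.

\subsection{Useful lemmas}
Let $\Pi$ be the orthogonal projection of $L^2(\Omega)^d$ onto the space $L^2_\sigma$ of all divergence free fields. Thus $\Pi z=z-\nabla\phi$, where $\Delta\phi=\div z$ and $\phi|_\Gamma=0$. For $g$ on $\Gamma$, let $\EE g=\nabla|D|^{-1}e^{y|D|}g$ be the potential flow with normal trace $g$. Plancherel's theorem and Green's formula give
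\begin{equation}\label{eq:E}
\begin{gathered}
\n{\EE g}=\n{|D|^{-1/2}g},\qquad\n{\nabla\EE g}=\sqrt2\,\n{|D|^{1/2}g},\\
\ip{v}{\EE g}=(v_d,|D|^{-1}g)_\Gamma\qquad(v\in L^2_\sigma).
\end{gathered}
\end{equation}
Therefore $\QQ v=\EE(v_d|_\Gamma)$ and $\zeta=(\QQ v)_d$ for $v\in L^2_\sigma$, we have $\PP=(I-\QQ)\Pi$, and
\begin{equation}\label{eq:trace}
\n{|D|^{-1/2}v_d|_\Gamma}\le\n{v}\qquad(v\in L^2_\sigma).
\end{equation}

\begin{lemm}\label{lem:proj}
The operators $\Pi,\QQ,\PP$ commute with horizontal multipliers and are bounded for both $\n{\cdot}$ and $\n{\nabla\cdot}$. Moreover, $\n{\Pi z}_\cV\lesssim\n{z}_\cV$ and $\n{\zeta}_\cV\lesssim\n{v}_\cV$.
\end{lemm}
\begin{proof}
By odd reflection, $\n{\nabla^2\phi}=\n{\div z}$. By the trace theorem, $\n{|D|^{1/2}v_d|_\Gamma}\lesssim\n{\nabla v}$. This proves the first assertion, and only the norm $\n{\cdot}_{\infty,2}$ remains. We have $\partial_y(\Pi z)_d=-\div_x(\Pi z)_\hor$ and $\partial_y\nabla_x\phi=\nabla_x\partial_y\phi$. So $(\Pi z)_d$ and $\nabla_x\phi$ are bounded in $H^1_yH^2_x\subset L^\infty_yH^2_x$ by $C\n{z}_{2,3}$, while $(\Pi z)_\hor=z_\hor-\nabla_x\phi$. Lastly, $\n{\zeta}_{\infty,2}\le\n{v}_{2,3}$ by \eqref{eq:trace}.
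\end{proof}

\begin{lemm}\label{lem:surf}
We have
\begin{gather}
\n{a}_{\infty,3}+\n{\nabla a}_{\infty,2}+\n{\nabla a}_{2,2}\lesssim\alpha,\qquad\n{\nabla a}_{2,3}\lesssim\beta,\label{eq:a}\\
\alpha\le\beta\le\n{|D|^{1/2}\eta}_{H^4}\le\n{\eta}_{H^4}^{1/2}\n{\mu\eta}_{H^4}^{1/2}+\ep\n{\mu\eta}_{H^4},\label{eq:beta}
\end{gather}
and $\n{\alpha}_{L^r}+\n{\beta}_{L^2}\lesssim\n{\eta}_\cW$ for $2\le r\le\infty$. In particular $\n{U}_{Y(0,T)}\lesssim\n{U}_\cE$.
\end{lemm}
\begin{proof}
Estimate \eqref{eq:a} follows from $|\widehat a|=\sqrt2|k|e^{|k|y}|\widehat\eta|$. The identity $|k|^2=\mu^2+\ep^2\mu^2|k|$ gives $|k|\le\mu+\ep^2\mu^2$, and hence \eqref{eq:beta}. Since $|k|^2\langle k\rangle^{-1}\lesssim\mu^2$, we have $\beta\lesssim\n{\mu\eta}_{H^4}$. Also $\alpha\le\n{\eta}_{H^4}$.
\end{proof}

\begin{lemm}\label{lem:prod}
At each time,
\begin{equation}\label{eq:p1}
\n{z}_{\infty,3}\lesssim[z],\qquad\n{zg}_{1,3}\lesssim[z]\n{g}_{2,3},\qquad\n{zg}_{2,3}\lesssim[z]\n{g}_{\infty,3}.
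\end{equation}
Furthermore,
\begin{align}
\n{\nabla z}_{4;2,2}&\lesssim\ep^{-2/3}\n{z}_\cV,\label{eq:p2}\\
\n{z\nabla a}_{2;2,3}+\n{z\nabla a}_{8;2,2}&\lesssim\n{\eta}_\cW\n{z}_\cV,\label{eq:p3}\\
\n{\nabla a\,\nabla z}_{4/3;1,3}+\n{\nabla a\,\nabla z}_{4;1,2}&\lesssim\ep^{-2/3}\n{\eta}_\cW\n{z}_\cV.\label{eq:p4}
\end{align}
\end{lemm}
\begin{proof}
On $\R^{d-1}$ the spaces $H^2$ and $H^3$ are algebras, and
\begin{equation}\label{eq:tame}
\n{zg}_{H^3}\lesssim\n{z}_{H^3}\n{g}_{H^2}+\n{z}_{H^2}\n{g}_{H^3}.
\end{equation}
From $\langle k\rangle^3\lesssim\langle k'\rangle^3+|k-k'|^3$ and
\begin{equation}\label{eq:agmon}
\n{\widehat z}_{L^1}\lesssim\n{z}^{1/2}\n{|D|^{d-1}z}^{1/2}
\end{equation}
we also get
\[
\n{zg}_{H^3}\lesssim\bigl(\n{\widehat z}_{L^1}+\n{|D|^3z}\bigr)\n{g}_{H^3}\lesssim\n{z}_{H^3}^{1/2}\n{\nabla_xz}_{H^3}^{1/2}\n{g}_{H^3}.
\]
H\"older's inequality in $y$ now gives the last two bounds in \eqref{eq:p1}. The first is the one-dimensional inequality $\n{z}_{\infty,3}^2\le2\n{z}_{2,3}\n{\partial_yz}_{2,3}$. Estimate \eqref{eq:p2} is interpolation between $L^2_t$ and $L^8_t$.

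By \eqref{eq:tame} and \eqref{eq:a},
\[
\n{z\nabla a}_{2,3}\lesssim\beta\n{z}_{\infty,2}+\alpha\n{z}_{2,3},\qquad\n{z\nabla a}_{2,2}\lesssim\alpha\n{z}_{2,2}.
\]
Insert \eqref{eq:beta} into $\beta\n{z}_{\infty,2}$. The first part of $\beta$ is in $L^4_t$ and is paired with $[z]\in L^4_t$. The second part is $\ep$ times a function in $L^2_t$, and $\ep\n{z}_{\infty;\infty,2}\le\n{z}_\cV$. This proves \eqref{eq:p3}. Similarly,
\[
\n{\nabla a\,\nabla z}_{1,3}\lesssim\beta\n{\nabla z}_{2,2}+\alpha\n{\nabla z}_{2,3},\qquad\n{\nabla a\,\nabla z}_{1,2}\lesssim\alpha\n{\nabla z}_{2,2},
\]
and \eqref{eq:p4} follows from \eqref{eq:p2}.
\end{proof}

We say that a map from $X_T$ to a normed space $\mathcal Z$ is $O_{\mathcal Z}(\ep^j)$ if the following holds for each $\rho>0$. When $\ep$ is small in terms of $\rho$, the map is defined on the ball $\n{U}_{X_T}\le\rho$, and both its norm and its Lipschitz constant there are at most $C_\rho\ep^j$, uniformly in $T$. Under a bounded multilinear operation the exponents $j$ add.

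Let $\cM=\R\oplus L^\infty(0,T;L^\infty_yH^3_x)$. This is a Banach algebra, and multiplication by its elements is bounded for every norm $\n{\cdot}_{r;q,s}$ with $s=2,3$.

\begin{lemm}\label{lem:comp}
Let $\Psi$ be real analytic near $0\in\R^d$ and vanish there to order $j\ge0$. Then $\Psi(\ep a)=O_\cM(\ep^j)$. If $\Psi(0)=0$, then $\Psi(\ep a)v=O_\cV(\ep)$.
\end{lemm}
\begin{proof}
Since $\n{a}_\cM\lesssim\n{U}_{X_T}$, the Taylor series of $\Psi(\ep a)$ converges in $\cM$, which gives the first claim. For the second, apply the first and \eqref{eq:p3} to
$\nabla(\Psi(\ep a)v)=\Psi(\ep a)\nabla v+\ep\Psi'(\ep a)(\nabla a)v$.
\end{proof}

\section{Linear estimates}\label{sec:lin}

Given $U_0=(m_0,\eta_0)$ with $\div m_0=0$ and a triple $\cN=(F,f,R)$, we consider
\begin{equation}\label{eq:lin}
\begin{dcases}
\partial_t\eta-\ep^{-1}m_d=(\Pi R)_d\quad\text{on }\Gamma,\\
\frac{d}{dt}\ip{m}{\psi}+\cB(m,\psi)+\frac1\ep(\Lambda^2\eta,\psi_d)_\Gamma=\ip{F}{\nabla\psi}+\ip{f}{\psi},\\
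(m,\eta)(0)=U_0,
\end{dcases}
\end{equation}
for all $\psi\in H^1_\sigma$. The forces are measured by $\n{\cN}_N=\n{\cN}_{N_0}+\n{\cN}_{N_1}$, where
\begin{align*}
\n{\cN}_{N_0}&=\n{f}_{4/3;1,3}+\n{R}_{4/3;2,4},\\
\n{\cN}_{N_1}&=\n{F}_{2;2,3}+\ep\bigl(\n{R}_{2;2,4}+\n{F}_{8;2,2}+\n{f}_{4;1,2}\bigr).
\end{align*}
We write $N_0(I)$ when the time integrals are taken over $I$.

\begin{lemm}\label{lem:lin}
If the right side of \eqref{eq:linX} is finite, then \eqref{eq:lin} has a unique solution $U=(m,\eta)=:\cS[U_0;\cN]$ in $X_T$, and
\begin{align}
\n{U}_\cE&\lesssim\n{m_0}_{2,3}+\n{\eta_0}_{H^4}+\n{\cN}_{N_0}+\n{F}_{2;2,3}+\ep\n{R}_{2;2,4},\label{eq:linE}\\
\n{U}_{X_T}&\lesssim\n{m_0}_{2,3}+\ep\n{\nabla m_0}_{2,2}+\n{\eta_0}_{H^4}+\n{\cN}_N.\label{eq:linX}
\end{align}
\end{lemm}
\begin{proof}
Korn's inequality and the dilation invariance of $\Omega$ give $\cB(m,m)\gtrsim\n{\nabla m}^2$. The system commutes with horizontal multipliers. After we apply $\chi_\lambda$, the coupling terms are bounded operators on $L^2_\sigma\times H^1(\Gamma)$, by \eqref{eq:trace}, so the usual variational theory provides a unique solution. The truncated data and forces converge in the norms above as $\lambda\to\infty$. It therefore suffices to prove the estimates for truncated solutions.

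\emph{Energy estimate.} Apply $\Lambda^3$ to all the unknowns and forces, without changing their names. Put $q=m_d|_\Gamma$, $r=(\Pi R)_d|_\Gamma$ and $\mathcal F(\psi)=\ip{F}{\nabla\psi}+\ip{f}{\psi}$. The test function $m$ gives
\begin{equation}\label{eq:en1}
\frac12\frac{d}{dt}\bigl(\n{m}^2+\n{\Lambda\eta}^2\bigr)+\cB(m,m)=\mathcal F(m)+(\Lambda r,\Lambda\eta)_\Gamma .
\end{equation}
To find the dissipation of the surface, we test with $\varphi=\ep\EE(\mu^2\eta)$. By \eqref{eq:E},
\begin{equation}\label{eq:en2}
\begin{split}
\frac{d}{dt}\ip{m}{\varphi}+\n{\mu\Lambda\eta}^2
={}&\n{|D|^{-1/2}\mu q}^2-\cB(m,\varphi)\\
&+\mathcal F(\varphi)+\ep(q,|D|^{-1}\mu^2r)_\Gamma .
\end{split}
\end{equation}
The symbol satisfies $\mu\le|k|$, $\ep\mu^2\le|k|^{3/2}$ and $\ep\mu\le|k|^{1/2}$. Together with \eqref{eq:E} and \eqref{eq:trace}, these imply
\begin{gather*}
\n{\varphi}\le\n{\Lambda\eta},\qquad\n{\nabla\varphi}\le\sqrt2\n{\mu\Lambda\eta},\qquad\n{|D|^{-1/2}\mu q}\le\n{\nabla m},\\
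|(\Lambda r,\Lambda\eta)_\Gamma|+\ep|(q,|D|^{-1}\mu^2r)_\Gamma|\le\n{R}_{2,1}\bigl(\n{|D|^{1/2}\Lambda\eta}+\n{|D|^{1/2}m}\bigr).
\end{gather*}
For a small absolute constant $\delta>0$, set
\[
E=\n{m}^2+\n{\Lambda\eta}^2+2\delta\ip{m}{\varphi},\qquad \cD^2=\n{\nabla m}^2+\n{\mu\Lambda\eta}^2.
\]
Then $E$ is comparable to $\n{m}^2+\n{\Lambda\eta}^2$. Add $\delta$ times \eqref{eq:en2} to \eqref{eq:en1}, and use \eqref{eq:beta} and
\begin{equation}\label{eq:1d}
\n{\psi}_{\infty,0}^2\le2\n{\psi}\n{\nabla\psi}.
\end{equation}
We arrive at
\[
E'+c\,\cD^2\lesssim\bigl(\n{F}+\ep\n{R}_{2,1}\bigr)\cD+\bigl(\n{f}_{1,0}+\n{R}_{2,1}\bigr)E^{1/4}\cD^{1/2}.
\]
Integration in time and the inequalities of H\"older and Young give \eqref{eq:linE}.

\emph{Parabolic estimate.} We return to the original unknowns. Let $A\ge0$ be the self-adjoint operator on $L^2_\sigma$ defined by $\cB$, so that $\n{A^{1/2}\psi}$ is comparable to $\n{\nabla\psi}$. Summing \eqref{eq:1d} over the dyadic spectral pieces of $A$ gives
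\begin{equation}\label{eq:emb}
\n{\psi}_{\infty,0}\lesssim\n{(1+A)^{1/3}\psi}.
\end{equation}
Split $\Lambda^2m=z_0+z_1$ with $z_0=1_{[0,1]}(A)\Lambda^2m$. Since $\n{\nabla z_0}\lesssim\min\{\n{m}_{2,2},\n{\nabla m}_{2,2}\}$, the norms of $z_0$ in $L^\infty_tL^\infty_yL^2_x$ and of $\nabla z_0$ in $L^8_tL^2$ are at most $C\n{U}_\cE$.

For $z_1$ we regard the surface term as a force. By \eqref{eq:trace},
\[
|(\Lambda^4\eta,\psi_d)_\Gamma|\le\n{|D|^{1/2}\Lambda^3\eta}\n{\Lambda\psi}\lesssim\n{\eta}_{H^4}^{1/2}\alpha^{1/2}\n{\psi}_{H^1}.
\]
This and \eqref{eq:emb} show that $\partial_tz_1+Az_1=A^{1/2}g_1+A^{1/3}g_2$, where
\[
\n{g_1}_{L^8L^2}\lesssim\n{F}_{8;2,2}+\ep^{-1}\n{\eta}_\cW,\qquad\n{g_2}_{L^4L^2}\lesssim\n{f}_{4;1,2}.
\]
On the spectral subspace $A>1$ we have $\n{A^{\vartheta}e^{-tA}}\lesssim t^{-\vartheta}e^{-t/2}$. This kernel is in $L^{8/7}(0,\infty)$ for $\vartheta=5/6$ and in $L^{4/3}(0,\infty)$ for $\vartheta=2/3$. By de Simon's theorem \cite{dS}, the map $g\mapsto A\int_0^te^{-(t-\tau)A}g\,d\tau$ is bounded on $L^8(0,\infty;L^2_\sigma)$, as it is for any nonnegative self-adjoint operator. Duhamel's formula and Young's inequality thus yield
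\[
\n{A^{1/2}z_1}_{L^8L^2}+\n{A^{1/3}z_1}_{L^\infty L^2}\lesssim\n{\Lambda^2m_0}_{H^1}+\n{g_1}_{L^8L^2}+\n{g_2}_{L^4L^2},
\]
and $A^{1/3}z_1$ is continuous in time. Multiplying by $\ep$ and using \eqref{eq:emb} and \eqref{eq:linE}, we obtain \eqref{eq:linX}.
\end{proof}

The next lemma describes the linear solution as $\ep\downarrow0$. Let $H^1_{\tan}$ be the space of $\psi\in H^1_\sigma$ with $\psi_d|_\Gamma=0$.

\begin{lemm}\label{lem:lim}
Let $v_0,\eta_0$ be as in Theorem \ref{thm}, and let $f$ be independent of $\ep$ with $\n{f}_{4/3;1,3}+\n{f}_{4;1,2}<\infty$. Put $U=(v,\eta)=\cS[(v_0,\eta_0);(0,f,0)]$. Suppose that $w=\PP w$ has finite $\cV^0$ norm and satisfies
\[
\frac{d}{dt}\ip{w}{\psi}+\cB(w,\psi)=\ip{f}{\psi}\quad(\psi\in H^1_{\tan}),\qquad w(0)=\PP v_0.
\]
Then the following hold.
\begin{itemize}
\item[(i)] $\sup_\ep\n{(1-\chi_\lambda)U}_\cE\to0$ as $\lambda\to\infty$.
\item[(ii)] For each $\lambda$ there are $c_\lambda>0$ and functions $\gamma_\ep(t)$, tending to $0$ in $L^2(0,T)\cap L^4(0,T)$, such that $\n{\chi_\lambda\eta(t)}_{W^{1,\infty}}\le\gamma_\ep(t)$ and
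\[
\sum_{j=0}^4\n{\nabla^jz(t,\cdot,y)}_{L^\infty_x}\le e^{c_\lambda y}\gamma_\ep(t)\quad\text{for } z=\QQ\chi_\lambda v\text{ and } z=\nabla e^{y|D|}\chi_\lambda\eta.
\]
\item[(iii)] $\n{\PP v-w}_{\cV^0}\to0$ as $\ep\downarrow0$.
\end{itemize}
\end{lemm}

Its proof uses a Strichartz estimate for the gravity--capillary dispersion relation $\omega(k)=(|k|+|k|^3)^{1/2}$.

\begin{lemm}\label{lem:str}
Suppose that $\partial_tZ=i\ep^{-1}\omega(D)Z+g$ on $(0,\infty)\times\R^{d-1}$, and that $\widehat Z$ and $\widehat g$ are supported in the support of $\chi_\lambda$. Then
\[
\n{Z}_{L^2L^\infty}\le C_\lambda\ep^{1/6}\bigl(\n{Z}_{L^2L^2}+\n{g}_{L^2L^2}\bigr).
\]
\end{lemm}
\begin{proof}
As a function of $\varrho=|k|$,
\[
\omega''=\frac{3\varrho^4+6\varrho^2-1}{4\omega^3},
\]
so $\omega''$ and $\omega'''$ never vanish together. Van der Corput's lemma \cite[Chapter VIII]{St} bounds $|\int e^{i\tau\phi}b\,d\varrho|$ by $C|\tau|^{-1/j}(\n{b}_{L^\infty}+\n{b'}_{L^1})$ on an interval where $|\phi^{(j)}|\ge1$, $j\ge2$. Let $\widetilde\chi$ be a cutoff of the same kind as $\chi_\lambda$, equal to $1$ on its support. In polar coordinates we find that the kernel of $\widetilde\chi^2e^{i\tau\omega(D)}$ is bounded by $C_\lambda\langle\tau\rangle^{-1/3}$. The $TT^*$ argument and Young's inequality then give
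\[
\n{\widetilde\chi e^{it\omega(D)/\ep}Z_0}_{L^2(-1,1;L^\infty)}^2\le C_\lambda\n{Z_0}^2\int_{-2}^2\langle t/\ep\rangle^{-1/3}dt\le C_\lambda\ep^{1/3}\n{Z_0}^2.
\]
In each $I_j=[j,j+1]$ choose $t_j$ with $\n{Z(t_j)}\le\n{Z}_{L^2(I_j;L^2)}$. Duhamel's formula from $t_j$ gives the claimed estimate on $I_j$. It remains to sum the squares over $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lim}]
Extend $f$ by zero if $T<\infty$. Assertion (i) follows from \eqref{eq:linE}, applied to $(1-\chi_\lambda)U$, and dominated convergence.

Fix $\lambda$, and write $\chi=\chi_\lambda$ and $q=v_d|_\Gamma$. By \eqref{eq:linE} and \eqref{eq:trace}, the functions $\chi q$ and $\chi\eta$ are bounded in $L^2L^2\cap L^\infty L^2$, uniformly in $\ep$. Testing \eqref{eq:lin} with $\EE(|D|\chi b)$, $b\in L^2(\Gamma)$, we get
\[
\partial_t\chi q+\ep^{-1}\omega(D)^2\chi\eta=g,\qquad\n{g}\le C_\lambda\bigl(\n{\nabla v}+\n{f}_{1,0}\bigr).
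\]
So $g$ is bounded in $L^2L^2$. Since $\partial_t\eta=\ep^{-1}q$, Lemma \ref{lem:str} applies to $Z=\chi(q+i\omega(D)\eta)$. Hence $\n{Z}_{L^2L^\infty}\le C_\lambda\ep^{1/6}$. Also $\n{Z}_{L^\infty L^\infty}\le C_\lambda$ by Bernstein's inequality. Each function in (ii) is a convolution in $x$ of $\operatorname{Re}Z$ or $\operatorname{Im}Z$ with a kernel whose $L^1$ norm is at most $C_\lambda e^{c_\lambda y}$. Thus (ii) holds with $\gamma_\ep=C_\lambda\n{Z(t)}_{L^\infty}$.

For (iii), put $z=\PP v-w$, so that $z(0)=0$. Because $\QQ v$ is the gradient of a harmonic function, for $\psi\in H^1_{\tan}$ we have
\begin{equation}\label{eq:rot}
\frac{d}{dt}\ip{z}{\psi}+\cB(z,\psi)=-\cB(\QQ v,\psi)=-2(\nabla_xq,\psi_\hor)_\Gamma .
\end{equation}
The energy estimate gives $\n{(1-\chi)z}_{\cV^0}\lesssim\n{(1-\chi)U}_\cE$, which is controlled by (i). For $\chi z$ we introduce a boundary layer of thickness $\delta=\ep^{1/2}$. We have
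\[
\psi_\hor|_\Gamma=\int_{-\infty}^0\bigl(\delta^{-1}e^{y/\delta}\psi_\hor+e^{y/\delta}\partial_y\psi_\hor\bigr)dy,\qquad q=\ep\partial_t\eta .
\]
Therefore, with $B=2\ep\delta^{-1}\PP(e^{y/\delta}\nabla_x\chi\eta,0)$,
\[
\frac{d}{dt}\ip{\chi z+B}{\psi}+\cB(\chi z+B,\psi)=\cB(B,\psi)-2\ip{e^{y/\delta}\nabla_x\chi q}{\partial_y\psi_\hor}.
\]
Here
\[
\n{B}_{\cV^0}+\n{e^{y/\delta}\nabla_x\chi q}_{2;2,3}\le C_\lambda(\ep\delta^{-3/2}+\delta^{1/2})\le C_\lambda\ep^{1/4}.
\]
The energy estimate gives $\n{\chi z}_{\cV^0}\le C_\lambda\ep^{1/4}$. Letting first $\ep\downarrow0$ and then $\lambda\to\infty$ proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:pf}

We shall use two propositions, which are proved in Appendices \ref{sec:A} and \ref{sec:B}.

\begin{prop}\label{prop:w}
Condition \eqref{eq:H} holds with $T=\infty$ in the cases {\rm(a)--(c)} of Theorem \ref{thm}. Whenever \eqref{eq:H} holds,
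$\n{w}_{\cV^0}+\n{\nabla w}_{\infty;2,2}<\infty$.
\end{prop}

\begin{prop}\label{prop:strong}
Let $U\in X_T$ solve \eqref{eq:var}, with $v_0\in H^1_\sigma$ and $\n{U}_{X_T}\le\rho$. If $\ep$ is small in terms of $\rho$, then $U$ defines a solution of \eqref{eq:FS} that satisfies \eqref{eq:strong}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
\emph{Step 1: the momentum formulation.} For $U=(v,\eta)\in X_T$ put
\[
K=\Pi\bigl((G-I)v\bigr),\qquad m=v+K,
\]
so that $\ip{Gv}{\psi}=\ip{m}{\psi}$ for $\psi\in H^1_\sigma$. The viscous form is
\[
\cB_\eta(v,\psi)=\ip{M^TS}{\nabla\psi}+\ip{f_v}{\psi},\qquad(f_v)_l=\sum_{i,j}S_{ij}\partial_jM_{il}.
\]
Let $\Phi(b)=b\bigl((1+|b|^2)^{-1/2}-1\bigr)$, which vanishes to third order, and let $c=\ep^{-2}\Phi(\ep a_\hor)$. The surface term in \eqref{eq:var} equals $\ep^{-1}(\Lambda^2\eta,\psi_d)_\Gamma+(c,\nabla_x\psi_d)_\Gamma$, and
\[
(c,\nabla_x\psi_d)_\Gamma=\ip{\partial_yc}{\nabla_x\psi_d}-\ip{\div_xc}{\partial_y\psi_d}=:\ip{F_c}{\nabla\psi}.
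\]
Thus \eqref{eq:var} says that $(m,\eta)$ solves \eqref{eq:lin} with the forces
\[
\cN(U)=\bigl(2\DD m-M^TS-F_c,\ \ f_c-f_v,\ \ -\ep^{-1}(G-I)v\bigr).
\]
The initial momentum is $v_0+K_0$, where $K_0$ is the value of $K$ at $(v_0,\eta_0)$. This determines $v(0)=v_0$, since $I+\Pi(G-I)$ is injective on $L^2_\sigma$ for small $\ep$. By \eqref{eq:a} and Lemma \ref{lem:proj}, $\n{K_0}_{2,3}+\n{\nabla K_0}_{2,2}\le C\ep$.

\emph{Step 2: nonlinear estimates.} The linear part of $G-I$ is $\ep G_1(a)$, where $G_1(a)=e_d\otimes a+a\otimes e_d-a_dI$. The terms of $\cN(U)$ that survive as $\ep\downarrow0$ form $Q(U,U)$, with
\[
Q(U,U')=\Bigl(0,\ \ v_d\nabla\zeta'-\bigl((v-\zeta e_d)\cdot\nabla\bigr)v',\ \ -G_1(a)v'\Bigr).
\]
We claim that, for every interval $I\subset(0,T)$,
\begin{gather}
\n{Q(U,U')}_{N_0(I)}\lesssim\n{U}_{Y(I)}\n{U'}_{Y(I)},\label{eq:Q0}\\
\n{Q(U,U')}_{N_1}\lesssim\ep^{1/3}\n{U}_{X_T}\n{U'}_{X_T},\label{eq:Q1}\\
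K=O_\cV(\ep),\qquad\cN(U)-Q(U,U)=O_N(\ep^{1/3}).\label{eq:rem}
\end{gather}

The second component of $Q$ is a sum of products $z\nabla z'$, with $z$ a component of $(v,\zeta)$ and $z'$ a component of $(v',\zeta')$. By \eqref{eq:p1} and \eqref{eq:p2},
\begin{equation}\label{eq:mon1}
\n{z\nabla z'}_{1,3}\lesssim[z]\n{\nabla z'}_{2,3},\qquad\ep\n{z\nabla z'}_{4;1,2}\lesssim\ep^{1/3}\n{z}_\cV\n{z'}_\cV .
\end{equation}
For the third component we use $\n{R}_{2,4}\lesssim\n{R}_{2,3}+\n{\nabla_xR}_{2,3}$. This leads to the products $P=av'$, $a\nabla v'$ and $v'\nabla a$. By \eqref{eq:a}, \eqref{eq:p1} and \eqref{eq:p3}, each of them satisfies
\begin{equation}\label{eq:mon2}
\n{P}_{2,3}\lesssim\beta[v']+\alpha\n{\nabla v'}_{2,3},\qquad\n{P}_{2;2,3}\lesssim\n{\eta}_\cW\n{v'}_\cV .
\end{equation}
H\"older's inequality in time and Lemma \ref{lem:proj} now give \eqref{eq:Q0} and \eqref{eq:Q1}.

We turn to \eqref{eq:rem}. Lemmas \ref{lem:proj} and \ref{lem:comp} show that $K$ and $\ub-v$ are $O_\cV(\ep)$. We go through the three components of $\cN(U)-Q(U,U)$.
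\begin{itemize}
\item The first is $2\DD(K+v-\ub)+(2\DD\ub-M^TS)-F_c$. The middle term is $\nabla\ub$ multiplied by coefficients that are $O_\cM(\ep)$. The term $F_c$ is $\nabla a$ multiplied by entries of $\ep^{-1}\Phi'(\ep a_\hor)=O_\cM(\ep)$, and $\n{\nabla a}_{2;2,3}+\n{\nabla a}_{8;2,2}\lesssim\n{\eta}_\cW$. So this component is $O_N(\ep)$.
\item In the second, $f_c$ minus its quadratic part is a sum of products $z\nabla z'$. Each has a coefficient that is $O_\cM(\ep)$ or a factor $\ub-v$, so the sum is $O_N(\ep)$ by \eqref{eq:mon1}. The term $f_v$ is a sum of products $\nabla a\,\nabla\ub$ with coefficients that are $O_\cM(\ep)$. It is $O_N(\ep^{1/3})$ by \eqref{eq:p4}.
\item The third is $\ep^{-1}\Psi(\ep a)v$, where $\Psi$ vanishes to second order. This function and its gradient are sums of the products $av$, $a\nabla v$, $v\nabla a$ with coefficients that are $O_\cM(\ep)$. So this component is $O_N(\ep)$ by \eqref{eq:mon2}.
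\end{itemize}
This proves \eqref{eq:rem}.

Write $U_0=(v_0,\eta_0)$ and $\cS_0\cN=\cS[0;\cN]$. By Lemma \ref{lem:lin}, problem \eqref{eq:var} is equivalent, on balls of $X_T$ and for small $\ep$, to
\begin{equation}\label{eq:fix}
U=\cS[U_0;Q(U,U)]+\cR(U),
\end{equation}
where
\begin{equation}\label{eq:R}
\cR(U)=\cS[(K_0,0);\cN(U)-Q(U,U)]-(K,0)=O_{X_T}(\ep^{1/3}).
\end{equation}
The restriction of each term to $(0,t)$ depends only on the restriction of $U$ to $(0,t)$. Hence all the estimates also hold with $t$ in place of $T$.

\emph{Step 3: the approximate solution.} Let $W=(w,0)$. By Proposition \ref{prop:w}, $\n{W}_{X_T}$ is bounded independently of $\ep$. Since $w_d|_\Gamma=0$, we have $Q(W,W)=(0,-(w\cdot\nabla)w,0)$. Define
\[
U^a=(v^a,\eta^a)=\cS[U_0;Q(W,W)].
\]
By Lemma \ref{lem:lin} and \eqref{eq:mon1}, there is $\rho$ with $\n{U^a}_{X_T}\le\rho-1$ for all $\ep$. Lemma \ref{lem:lim} applies with $f=-(w\cdot\nabla)w$. We split $U^a-W=U^\flat+U^\sharp$, where
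\[
U^\flat=(\QQ\chi_\lambda v^a,\chi_\lambda\eta^a),\qquad U^\sharp=\bigl(\PP v^a-w+\QQ(1-\chi_\lambda)v^a,\,(1-\chi_\lambda)\eta^a\bigr).
\]
Parts (i) and (iii) of that lemma give
\begin{equation}\label{eq:sharp}
\lim_{\lambda\to\infty}\limsup_{\ep\downarrow0}\n{U^\sharp}_\cE=0 .
\end{equation}
By part (ii), for any $U'$ the norm $\n{\cdot}_{1,3}$ of the second components of $Q(U^\flat,U')$ and $Q(U',U^\flat)$, and the norm $\n{\cdot}_{2,4}$ of their third components, are at most
\[
C_\lambda\gamma_\ep(t)\bigl([v']+\n{\nabla v'}_{2,3}+\beta'\bigr),
\]
where $\beta'=\n{\nabla_x\eta'}_{H^{7/2}}$. To see this, put the factor coming from $U^\flat$ in $W^{3,\infty}_x$ and use its exponential decay in $y$. Consequently
\[
\n{Q(U^\flat,U')}_{N_0}+\n{Q(U',U^\flat)}_{N_0}\le C_\lambda\n{\gamma_\ep}_{L^2\cap L^4}\n{U'}_{Y(0,T)} .
\]
Now consider the error
\[
\cN^a:=Q(U^a,U^a)-Q(W,W)=Q(U^a-W,U^a)+Q(W,U^a-W).
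\]
We use the last estimate for $U^\flat$, estimates \eqref{eq:Q0} and \eqref{eq:sharp} for $U^\sharp$, and \eqref{eq:Q1} for the $N_1$ norm. Letting $\ep\downarrow0$ and then $\lambda\to\infty$, we obtain $\n{\cN^a}_N\to0$. With \eqref{eq:R}, this gives
\begin{equation}\label{eq:err}
e_\ep:=\n{\cS_0\cN^a+\cR(U^a)}_{X_T}\to0\qquad(\ep\downarrow0).
\end{equation}

\emph{Step 4: stability.} For $U=U^a+V$, equation \eqref{eq:fix} becomes $V=\Xi(V)$, where
\[
\Xi(V)=\cS_0\bigl(Q(U^a,V)+Q(V,U^a)+Q(V,V)+\cN^a\bigr)+\cR(U^a+V).
\]
The terms linear in $V$ are large, and we handle them by a discrete Gronwall argument. Let $\delta>0$. Since the exponents in $Y$ are finite, there is a partition $0=t_0<t_1<\dots<t_L=T$ such that $\n{U^a}_{Y(t_{j-1},t_j)}\le\delta$ for every $j$. The points may depend on $\ep$, but $L$ can be chosen to depend only on $\rho$ and $\delta$. Put
\[
\n{V}_*=\max_{1\le j\le L}2^{-j}\n{V}_{X_{t_j}},\qquad\text{so that}\qquad 2^{-L}\n{V}_{X_T}\le\n{V}_*\le\n{V}_{X_T}.
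\]
By Lemma \ref{lem:lin}, \eqref{eq:Q0} and \eqref{eq:Q1},
\begin{equation}\label{eq:gron}
\begin{split}
&\n{\cS_0Q(U^a,V)}_{X_{t_j}}+\n{\cS_0Q(V,U^a)}_{X_{t_j}}\\
&\qquad\le C\delta\sum_{i\le j}\n{V}_{X_{t_i}}+C\rho\,\ep^{1/3}\n{V}_{X_{t_j}}
\le\bigl(2C\delta+C\rho\,\ep^{1/3}\bigr)2^j\n{V}_* .
\end{split}
\end{equation}
Fix $\delta$ with $2C\delta\le1/4$, and let $0<\kappa\le1$. On the ball $\n{V}_*\le2^{-L}\kappa$ we have $\n{V}_{X_T}\le\kappa$. By \eqref{eq:gron}, \eqref{eq:Q0}, \eqref{eq:Q1} and \eqref{eq:R}, the Lipschitz constant of $\Xi$ on this ball, for the norm $\n{\cdot}_*$, is at most
\[
\tfrac14+C\kappa+C_\rho\ep^{1/3}.
\]
This is at most $3/4$ if we first fix $\kappa$ small and then take $\ep$ small. Also $\n{\Xi(0)}_*\le e_\ep$. By \eqref{eq:err}, for small $\ep$ the map $\Xi$ is a contraction of the ball into itself. Its fixed point satisfies
\begin{equation}\label{eq:V}
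\n{V}_{X_T}\le2^{L+2}e_\ep\to0\qquad(\ep\downarrow0).
\end{equation}
Hence $U=U^a+V$ solves \eqref{eq:var} and $\n{U}_{X_T}\le\rho$. It is a strong solution by Proposition \ref{prop:strong}.

\emph{Step 5: uniqueness.} Let $U'\in X_T$ be another solution with the same data, and suppose that $\n{U'}_{X_t}\le\rho+1$ for some $t$. On $(0,t)$ the difference $V=U'-U$ satisfies
\[
V=\cS_0\bigl(Q(U',V)+Q(V,U)\bigr)+\cR(U')-\cR(U).
\]
With a partition adapted to both $U$ and $U'$, the argument for \eqref{eq:gron} gives $\n{V}_*\le\frac12\n{V}_*$, provided that $\ep$ is small in terms of $\rho$. So $U'=U$ on $(0,t)$, and $\n{U'}_{X_t}\le\rho$. The function $t\mapsto\n{U'}_{X_t}$ is continuous, and its limit at $t=0$ is at most $\rho$. It therefore never reaches $\rho+1$, and $U'=U$ on $(0,T)$.

\emph{Step 6: the limit.} Statement \eqref{eq:conv1} follows from \eqref{eq:V} and Lemma \ref{lem:lim}\,(iii). By \eqref{eq:p1} and \eqref{eq:agmon}, any pair satisfies
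\[
\n{v}_{L^4L^\infty}+\n{\eta}_{L^4W^{1,\infty}}\lesssim\n{(v,\eta)}_\cE .
\]
We apply this to $V$ and to $U^\sharp$ in $U-W=V+U^\sharp+U^\flat$. For $U^\flat$, the left side is at most $2\n{\gamma_\ep}_{L^4}$. Since $\ub-v=O_\cV(\ep)$, statement \eqref{eq:conv2} follows from \eqref{eq:sharp} and \eqref{eq:V}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:w}}\label{sec:A}

Extend $w_\hor$ evenly and $w_d$ oddly in $y$. This identifies strong solutions of \eqref{eq:lid} with symmetric strong solutions of the Navier--Stokes equations in $\R^d$, whose initial value is in $H^1(\R^d)$.

In case (a), the solution is global, and \eqref{eq:H} follows from the energy and enstrophy identities. In case (b), it follows from Leray's theorem for data with $\n{w(0)}\n{\nabla w(0)}$ small. In case (c), $\PP v_0$ is again axisymmetric without swirl, and the solution is in $H^2$ at positive times. Such data generate global strong solutions, by the theorem of Ladyzhenskaya and Ukhovskii--Yudovich in the form given in \cite{LMNP}. The energy identity makes $\n{w}\n{\nabla w}$ small at some time, after which Leray's theorem applies. So \eqref{eq:H} holds in this case too.

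Now assume \eqref{eq:H}. The estimates below may be carried out for mollified initial data and then passed to the limit, because strong solutions are stable in $H^1$ on compact time intervals. In both dimensions $\n{w}_{L^\infty}^4\lesssim\n{w}_{H^1}^2\n{\nabla^2w}^2$, which is integrable on $(0,T)$. For $1\le j\le3$, the Gagliardo--Nirenberg--Moser inequality in $x$ gives
\[
\n{\nabla_x^j(w\otimes w)}\lesssim\n{w}_{L^\infty}\n{\nabla_x^jw}\lesssim\n{w}_{L^\infty}[w].
\]
The nonlinear term does not contribute to the energy identity for $j=0$. Hence, with an equivalent norm on $H^3_x$,
\[
\frac{d}{dt}\n{w}_{2,3}^2+\n{\nabla w}_{2,3}^2\lesssim\n{w}_{L^\infty}^4\n{w}_{2,3}^2,
\]
and Gronwall's lemma shows that $\n{w}_{\cV^0}<\infty$. Next, testing with $-\Lambda^4\Delta w$ gives
\[
\frac{d}{dt}\n{\nabla w}_{2,2}^2\lesssim\n{w}_{\infty,2}^2\n{\nabla w}_{2,2}^2\lesssim\n{w}_{2,2}\n{\nabla w}_{2,2}^3 .
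\]
It follows that
\[
\n{\nabla w(t)}_{2,2}\le\n{\nabla w(0)}_{2,2}+C\n{w}_{\infty;2,2}\n{\nabla w}_{2;2,2}^2<\infty. \qquad\qed
\]

\section{Proof of Proposition \ref{prop:strong}}\label{sec:B}

In this appendix $\ep$ and $T'<\infty$ are fixed, and constants may depend on them.

\emph{Time derivative.} For $\psi\in H^1_\sigma$ we have $(b,\psi_d)_\Gamma=\ip{\nabla e^{y|D|}b}{\psi}$. Moreover $\eta\in L^\infty H^4$, and $v$ and $\zeta$ are bounded functions. So the momentum equation in \eqref{eq:var} has the form
\begin{equation}\label{eq:B1}
\frac{d}{dt}\ip{Gv}{\psi}+\cB_\eta(v,\psi)=\ip{g}{\psi},\qquad g\in L^2(0,T';L^2).
\end{equation}
Since $\zeta$ is harmonic, $\ep\partial_ta=\nabla\zeta$ is bounded in $H^2(\Omega)$ by $C\n{v}_{2,3}$. As $d\le3$, it follows that $G$ is Lipschitz in time with values in $L^\infty$, and that the symmetric form $\cB_\eta$ is Lipschitz in time as a bounded form on $H^1_\sigma$. By \eqref{eq:a}, $\ep a$ is small in $W^{1,\infty}(\Omega)$. Hence $G\ge\frac12I$ and $\cB_\eta(\psi,\psi)+\n{\psi}^2\ge c\n{\psi}_{H^1}^2$.

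Regard \eqref{eq:B1} as a linear equation with given coefficients. Galerkin's method, with the time derivative as test function, gives a solution $v^*\in H^1(0,T';L^2)\cap L^\infty(0,T';H^1_\sigma)$ with $v^*(0)=v_0$. The same method gives, in this class, a solution $\varphi$ of
\[
-\ip{G\partial_t\varphi}{\psi}+\cB_\eta(\varphi,\psi)=\ip{v-v^*}{\psi},\qquad\varphi(T')=0.
\]
Testing the equation for $v-v^*$ with $\varphi$ shows that $v=v^*$. Thus $\partial_tv$ and $\partial_t\ub$ belong to $L^2(0,T';L^2)$.

\emph{Pressure.} For almost every $t$, the difference of the two sides of the momentum equation in \eqref{eq:var} is a functional
\[
\mathcal L(\psi)=\ip{M^TS}{\nabla\psi}+\ip{g'}{\psi}+(b,\psi_d)_\Gamma
\]
on $H^1(\Omega)^d$ which vanishes on $H^1_\sigma$. Here $S,\nabla_xS,g'\in L^2(\Omega)$ and $b\in H^2(\Gamma)$, with norms that are square integrable in time. Write $\psi-\Pi\psi=\nabla\phi$, so that $\mathcal L(\psi)=\mathcal L(\nabla\phi)$. The operator $\div\psi\mapsto\nabla^2\phi$ is bounded on $L^2$ and commutes with $\nabla_x$. Write also $(I-\Pi)g'=\nabla\phi'$ with $\phi'|_\Gamma=0$. For $\psi$ with bounded support,
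\[
\ip{g'}{\nabla\phi}=-\ip{\phi'}{\div\psi},\qquad(b,\partial_y\phi)_\Gamma=\ip{e^{y|D|}b}{\div\psi}.
\]
Therefore $\mathcal L(\psi)=\ip{P}{\div\psi}$ for a function $P$ with $\nabla_xP\in L^2(0,T';L^2)$. With $p=P\circ\Theta^{-1}$, this is the weak form of \eqref{eq:FS}.

\emph{Normal derivatives.} The physical gradient becomes $(\nabla_x,0)+\xi\partial_y$ in the flat variables, where $\xi=\Theta'^{-T}e_d$ is Lipschitz and close to $e_d$. We already know that $\nabla\nabla_x\ub$, $\partial_t\ub$ and $\nabla_xP$ are in $L^2L^2$. So the momentum equation and the $y$-derivative of the divergence constraint give
\[
-|\xi|^2\partial_y^2\ub+\xi\,\partial_yP\in L^2L^2,\qquad\xi\cdot\partial_y^2\ub\in L^2L^2 .
\]
Taking the scalar product of the first relation with $\xi$ gives $\partial_yP\in L^2L^2$, and then $\partial_y^2\ub\in L^2L^2$. This is \eqref{eq:strong}. Integrating by parts in the weak form now yields the stress condition in \eqref{eq:FS}. \qed

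\end{document}
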